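\documentclass{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\dist}{\mathrm{dist}\,}

\newtheorem*{mainthm}{\sc Theorem}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}

\title{Holomorphic Anosov diffeomorphisms of nilmanifolds\\ have constant stable and unstable Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\maketitle

\begin{abstract}
Let $f$ be a holomorphic Anosov diffeomorphism of a complex manifold which is homeomorphic to a nilmanifold. We prove that its stable and unstable manifolds carry continuous families of holomorphic volume forms on which $f$ acts by constant factors. It follows that the canonical bundle is trivial and that the measure of maximal entropy is a real analytic volume. This establishes the determinant part of Ghys' conjecture in every dimension and for every nilpotency class, with no K\"ahler or bunching assumption.
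\end{abstract}

\section*{Introduction}

How much can the contraction rates of a holomorphic hyperbolic system vary from one orbit to another? Such variations are the main difficulty in the study of the complex geometry of stable manifolds. Along orbits with well-defined rates, stable manifolds are biholomorphic to $\C^d$, see M.\ Jonsson and D.\ Varolin \cite{jv02} for almost every orbit. A.\ Abbondandolo and P.\ Majer \cite{am14} obtained this conclusion for all orbits under a bunching condition which limits the oscillation of the rates, and the general case is the subject of the paper \cite{bv24} by S.\ Bera and K.\ Verma.

On a horseshoe the rates can certainly vary. The situation is expected to be quite different when the whole manifold is hyperbolic. Let $X$ be a compact connected complex manifold, with a Hermitian metric, and let $f:X\rightarrow X$ be a holomorphic Anosov diffeomorphism. Thus $TX=E^s\oplus E^u$, where $E^s$ and $E^u$ are invariant complex subbundles, of ranks $d$ and $d'$, and there are $C>0$ and $0<\Lambda<1$ with
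\[
\bigl\|Df^k|_{E^s}\bigr\|\leq C\,\Lambda^k,\qquad \bigl\|Df^{-k}|_{E^u}\bigr\|\leq C\,\Lambda^k,\qquad \forall k\in\N.
\]
\'E.\ Ghys \cite{ghy95} conjectured that, up to a finite cover, $X$ is a nilmanifold $\Gamma\backslash N$ with a left-invariant complex structure and $f$ is affine. In particular, all orbits should have the same rates.

Ghys proved this for surfaces. S.\ Cantat \cite{can04} proved it for projective manifolds, assuming that $\min\{d,d'\}=1$ or that $E^s$ and $E^u$ are holomorphic. Recently J.\ Zhang \cite{zha26b} has settled the case $\min\{d,d'\}=1$ in general, and also the case in which $X$ is homeomorphic to a torus and $E^s$, $E^u$ are holomorphic. In higher codimension one cannot hope to prove that these bundles are holomorphic, because this fails for some affine examples \cite{zha26b}.

The topological half of the conjecture is a special case of a classical problem of Anosov and Smale: every manifold which is known to carry an Anosov diffeomorphism is homeomorphic to an infra-nilmanifold. Here we deal with the complex analytic half, so we assume that $X$ is homeomorphic to a nilmanifold $\Gamma\backslash N$, where $N$ is a simply connected nilpotent Lie group and $\Gamma$ is a lattice. By the theorem of J.\ Franks and A.\ Manning \cite{fra70,man74}, there are a hyperbolic automorphism $A$ of $N$ which preserves $\Gamma$ and a homeomorphism
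\begin{equation}
\label{conj}
h:X\rightarrow \Gamma\backslash N,\qquad h\circ f=A\circ h.
\end{equation}
This is the only way in which the assumption on $X$ will be used. The map $h$ is a priori only H\"older continuous, and nothing is known about the complex structure of $X$, which cannot be K\"ahler unless $N$ is abelian. If $h$ happens to be bi-Lipschitz then the conjecture holds for $f$, as shown in \cite{zha26a}. Our result requires no regularity of $h$:

\begin{mainthm}
Let $f$ be a holomorphic Anosov diffeomorphism of a complex manifold $X$ which is homeomorphic to a nilmanifold, and let $h$ and $A$ be as in (\ref{conj}).
\begin{enumerate}
\item There are continuous nowhere vanishing sections $\alpha^s$ of $\Lambda^d(E^s)^*$ and $\alpha^u$ of $\Lambda^{d'}(E^u)^*$, and complex numbers $\lambda_s$, $\lambda_u$, such that
\[
f^*\alpha^s=\lambda_s\,\alpha^s,\qquad f^*\alpha^u=\lambda_u\,\alpha^u.
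\]
The form $\alpha^s$ is holomorphic on every stable manifold and $\alpha^u$ is holomorphic on every unstable manifold. The number $\lambda_s$ is the product of $d$ of the $2d$ stable eigenvalues of $A$, and $\lambda_u$ is the product of $d'$ of its $2d'$ unstable eigenvalues.
\item The form $\Omega:=\alpha^s\wedge\alpha^u$ is holomorphic on $X$. In particular, the canonical bundle of $X$ is holomorphically trivial.
\item After normalization, $\Omega\wedge\overline{\Omega}$ is the measure of maximal entropy of $f$, and $h$ maps it to the Haar measure. The topological entropy is $2\log|\lambda_u|=-2\log|\lambda_s|$.
\end{enumerate}
\end{mainthm}

In particular, at every point $x$ with $f^k(x)=x$ we have
\[
\det\nolimits_{\C}Df^k(x)|_{E^s}=\lambda_s^k,\qquad \det\nolimits_{\C}Df^k(x)|_{E^u}=\lambda_u^k.
\]
The version for infra-nilmanifolds is Corollary \ref{infra}. For smooth Anosov diffeomorphisms, statements such as (iii) are destroyed by arbitrarily small perturbations. The theorem does not prove the whole of Ghys' conjecture on nilmanifolds: it determines the products of the stable and of the unstable multipliers, and not the single multipliers. We come back to this point in Section \ref{conrem}.

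Let us describe the idea of the proof. Each stable manifold $W^s(x)$ carries a natural holomorphic volume form $\alpha$, which is defined up to a constant. No bunching is needed for this, because $\Lambda^d(E^s)^*$ has rank one. The problem is to choose the constants coherently. A priori, the norm of $\alpha$ could grow or decay polynomially along the leaf and its argument could rotate.

The form $\alpha$ has two properties which have no counterpart in real dynamics: it is closed, of middle degree, and $i^{d^2}\alpha\wedge\overline{\alpha}$ is positive. On the other hand, $h$ identifies $W^s(x)$ with the stable subgroup $S$ of $N$. On a nilpotent group, the average of the wedge product of two closed forms is the wedge product of their averages. Hence the average of $\alpha$ cannot vanish, and this is only possible if the constants can be chosen coherently.

In order to give a meaning to these averages, we weight them with $|\alpha|^2$. This produces a measure on $X$ which is only quasi-invariant under $S$, but whose Radon--Nikodym derivative exactly compensates the growth of $\alpha$. As a result, $\alpha$ becomes a cocycle with values in a \emph{unitary} representation of $S$. Its square is not zero, by a degree argument, so the representation has an invariant vector. This vector is a measurable version of $\alpha^s$, whose regularity is then improved by standard hyperbolic techniques.

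For $S=\R^m$ the averaging principle is a form of the div-curl lemma of F.\ Murat and L.\ Tartar \cite{mur78}. For nilpotent groups it follows from the vanishing theorem of P.\ Blanc \cite{bla79}, which has been applied to quasi-isometries by Y.\ Shalom \cite{sha04} and R.\ Sauer \cite{sau06}, and to averages of differential forms by G.\ Antonelli and R.\ Young \cite{ay24}. The new ingredient here is its combination with the positivity of holomorphic volume forms, in a representation which is twisted by the Jacobian cocycle.

\section{Parallel volume forms on stable manifolds}
\label{parsec}

In this section $f$ is any holomorphic Anosov diffeomorphism of $X$. We use the following standard facts, see \cite{kh95}. The bundles $E^s$ and $E^u$ are H\"older continuous. The local stable manifolds $W^s_{\epsilon}(x)$ are embedded discs which depend continuously on $x$ in the $C^{\infty}$ topology, and they are complex submanifolds because $E^s$ is a complex subbundle. The global stable manifold $W^s(x)$ is always given its intrinsic topology, and its induced metric is complete.

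\paragraph{Parallel transport.} Let $L$ be either the line bundle $L^s:=\Lambda^d(E^s)^*$ or the canonical bundle $K_X$. Pull-back by $f$ gives isomorphisms $f^*:L_{f(x)}\rightarrow L_x$. By patching local trivializations with a partition of unity, we find isomorphisms
\[
I_{x,y}:L_x\rightarrow L_y,\qquad I_{x,x}=\mathrm{id},
\]
which are defined and H\"older continuous for $(x,y)$ near the diagonal of $X\times X$.

\begin{lem}
\label{par}
For every $y\in W^s(x)$ the limit
\[
P^s_{x,y}:=\lim_{k\rightarrow+\infty}(f^k)^*\circ I_{f^k(x),f^k(y)}\circ\bigl((f^k)^*\bigr)^{-1}:L_x\rightarrow L_y
\]
exists and is an isomorphism. It depends continuously on $(x,y)$, as long as the distance of $x$ and $y$ along the leaf is bounded. Moreover:
\begin{enumerate}
\item $P^s_{y,z}P^s_{x,y}=P^s_{x,z}$ and $f^*\circ P^s_{f(x),f(y)}=P^s_{x,y}\circ f^*$.
\item If $\beta$ is a continuous nowhere vanishing section of $L$ such that $f^*\beta=\lambda\beta$ for some constant $\lambda$, then $P^s_{x,y}\beta(x)=\beta(y)$.
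\item For every $c\in L_x$, the section $y\mapsto P^s_{x,y}c$ is holomorphic on $W^s(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Define a function $b$ near the diagonal by
\[
f^*\circ I_{f(x),f(y)}\circ(f^*)^{-1}=b(x,y)\,I_{x,y}.
\]
It is H\"older continuous and equals $1$ on the diagonal. The ratio of two consecutive terms of our sequence is $b(f^k(x),f^k(y))$, which tends to $1$ exponentially fast, uniformly for pairs at bounded distance along a leaf. This proves existence and continuity. The limit does not change if $I_{f^k(x),f^k(y)}$ is multiplied by numbers which tend to $1$. This implies (i) and (ii), since
\[
I_{y,z}I_{x,y}=(1+o(1))\,I_{x,z},\qquad I_{x,y}\beta(x)=(1+o(1))\,\beta(y)
\]
uniformly as the mutual distances of the points tend to zero.

In order to prove (iii), fix a finite holomorphic atlas of $X$. Any $c\in L_z$ is the value at $z$ (restricted to $E^s$, if $L=L^s$) of a holomorphic form $\tilde{c}$ which is defined on a ball of fixed radius about $z$ and whose coefficients in one of the charts are constants of size $O(|c|)$. As a section of $L$, it satisfies $\tilde{c}(y)=(1+o(1))I_{z,y}c$ for $\dist(y,z)\rightarrow 0$, uniformly in $z$ and $c$. Given $c\in L_x$, set $c_k:=((f^k)^*)^{-1}c$. Then the holomorphic sections $(f^k)^*\tilde{c}_k$ converge to $y\mapsto P^s_{x,y}c$, uniformly on compact subsets of $W^s(x)$.
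\end{proof}

By letting $k\rightarrow-\infty$ we obtain isomorphisms $P^u_{x,y}:L_x\rightarrow L_y$ for $y\in W^u(x)$. They are continuous in the same sense and satisfy (i) and (ii). When $L=K_X$ they also satisfy (iii).

\paragraph{The weight.} Let $L=L^s$. We denote by $\mathscr{A}_x$ the one-dimensional space of the holomorphic $d$-forms $y\mapsto P^s_{x,y}c$ on $W^s(x)$, for $c\in L^s_x$. These forms are closed, being holomorphic of top degree, and $\mathscr{A}_y=\mathscr{A}_x$ for every $y\in W^s(x)$. Their growth is measured by
\begin{equation}
\label{growth}
\|P^s_{x,y}\|=\frac{|\alpha(y)|}{|\alpha(x)|},\qquad \forall\alpha\in\mathscr{A}_x\setminus\{0\}.
\end{equation}

\section{An averaging lemma on nilpotent groups}

Let $S$ be a simply connected nilpotent Lie group of dimension $m$ with Lie algebra $\fs$. We identify $\Lambda^k\fs^*$ with the space of left-invariant $k$-forms on $S$, and we denote by $(\theta^I)$ a basis of this space. Let $\pi$ be a strongly continuous unitary representation of $S$ on a Hilbert space $H$, and let $H^{\infty}$ be the space of vectors $s\in H$ for which $u\mapsto\pi(u)s$ is smooth.

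\paragraph{Cochains.} A $k$-cochain is an element $a=\sum_I\theta^I\otimes a_I$ of $\Lambda^k\fs^*\otimes H^{\infty}$. We identify it with the $H$-valued differential form
\[
u\mapsto\sum_I\bigl(\pi(u)a_I\bigr)\,\theta^I
\]
on $S$. The exterior differential $\mathrm{d}$, and the contraction $\iota_{\xi}$ with a left-invariant vector field $\xi\in\fs$, map forms of this kind to forms of the same kind. Cartan's formula reads
\begin{equation}
\label{cartan}
\mathrm{d}\,\iota_{\xi}+\iota_{\xi}\,\mathrm{d}=\mathscr{L}_{\xi}\otimes\mathrm{id}+\mathrm{id}\otimes\pi'(\xi),
\end{equation}
where $\pi'(\xi)$ is the generator of $\pi(\exp t\xi)$ and $\mathscr{L}_{\xi}$ is the Lie derivative on $\Lambda^k\fs^*$. The endomorphism $\mathscr{L}_{\xi}$ is nilpotent, because $\mathrm{ad}\,\xi$ is.

Given cochains $a$ and $b$, we set
\[
\langle a\wedge b\rangle:=\sum_{I,J}\langle a_I,b_J\rangle\,\theta^I\wedge\theta^J\in\Lambda^*\fs^*\otimes\C.
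\]
Since $\pi$ is unitary, this pairing satisfies the Leibniz rule. Since $S$ is unimodular, $\mathrm{d}$ vanishes on $\Lambda^{m-1}\fs^*$. Therefore,
\begin{equation}
\label{stokes}
\langle\mathrm{d}c\wedge b\rangle=0\qquad\mbox{if }\ \mathrm{d}b=0\ \mbox{ and }\ \deg c+\deg b=m-1.
\end{equation}
The following lemma is a consequence of \cite{bla79}. We include a direct proof.

\begin{lem}
\label{aver}
Let $a$ and $b$ be closed cochains with $\deg a+\deg b=m$, and let $a^0$, $b^0$ be obtained by projecting their coefficients orthogonally onto the space of $\pi$-invariant vectors. Then
\[
\langle a\wedge b\rangle=\langle a^0\wedge b^0\rangle.
\]
\end{lem}

\begin{proof}
Choose a basis $\xi_1,\dots,\xi_m$ of $\fs$ such that $[\fs,\xi_j]$ is contained in the span of $\xi_1,\dots,\xi_{j-1}$ for every $j$. The span of $\xi_1,\dots,\xi_j$ is the Lie algebra of a normal subgroup $S_j$. Let $H_j$ be the space of vectors which are fixed by $S_j$. Then
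\[
H=H_0\supset H_1\supset\dots\supset H_m
\]
are closed $\pi$-invariant subspaces, and $H_m$ is the space of invariant vectors. An orthogonal projector which commutes with $\pi$ maps closed cochains to closed cochains. Hence it is enough to show that $\langle a\wedge b\rangle=0$ when $H$ is replaced by $H_{j-1}\ominus H_j$.

On this space $\pi$ factors through $S/S_{j-1}$, where $\exp t\xi_j$ is central. So the one-parameter group $\pi(\exp t\xi_j)$ commutes with $\pi(S)$, and it has no non-zero fixed vector. Let $\Pi_r$ be the spectral projector of the self-adjoint operator $i\pi'(\xi_j)$ which corresponds to the set $\{1/r\leq|t|\leq r\}$. The projectors $\Pi_r$ commute with $\pi(S)$ and converge strongly to the identity for $r\rightarrow\infty$. Thus we may further replace our space by the image of $\Pi_r$.

Now $\pi'(\xi_j)$ is bounded, has a bounded inverse, and commutes with $\pi(S)$, so it is an automorphism of the space of smooth vectors. The operator $T$ on the right-hand side of (\ref{cartan}), for $\xi=\xi_j$, is the sum of an invertible operator and a nilpotent one which commute. Hence $T$ is invertible. By (\ref{cartan}) it commutes with $\mathrm{d}$, so $T^{-1}a$ is closed and
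\[
a=T\,T^{-1}a=\mathrm{d}\bigl(\iota_{\xi_j}T^{-1}a\bigr).
\]
The conclusion follows from (\ref{stokes}).
\end{proof}

\section{The unitary representation of the stable group}
\label{repsec}

From now on we assume (\ref{conj}). Let $S$ and $U$ be the stable and the unstable subgroups of $A$ in $N$. We transport the right action of $N$ to $X$ by setting
\[
x\cdot u:=h^{-1}\bigl(h(x)u\bigr),\qquad\mbox{so that}\qquad f(x\cdot u)=f(x)\cdot A(u).
\]
This action is continuous, but it is not known to be differentiable. It preserves the probability measure $\mu$ which corresponds to the Haar measure of $\Gamma\backslash N$. The measure $\mu$ is also invariant and mixing for $f$, and it is the unique measure of maximal entropy.

The stable manifolds of $A$ are the orbits of $S$, which acts freely. Since $h$ and $h^{-1}$ map small local stable manifolds into small local stable manifolds, the map
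\begin{equation}
\label{orbit}
S\rightarrow W^s(x),\qquad u\mapsto x\cdot u,
\end{equation}
is a homeomorphism. In particular, $\dim S=2d$. The degree of (\ref{orbit}), with respect to the complex orientation of $W^s(x)$, is a locally constant function of $x$. We orient $S$ so that it is $+1$, and we denote by $du$ a positive invariant volume form on $S$, and also the corresponding Haar measure.

By a theorem of R.\ Bowen and B.\ Marcus \cite{bm77}, the stable foliation of a mixing Anosov diffeomorphism has a unique holonomy invariant transverse measure, up to a constant factor. An $S$-invariant measure is locally the product of $du$ and such a transverse measure. Therefore,
\begin{equation}
\label{ue}
\mu\mbox{ is the only $S$-invariant probability measure on }X.
\end{equation}

\paragraph{A quasi-invariant measure.} With $L=L^s$, we set
\[
w(x,u):=\|P^s_{x,x\cdot u}\|^2,\qquad\forall x\in X,\ \forall u\in S.
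\]
This function is positive and continuous, and $w(x,vu)=w(x,v)\,w(x\cdot v,u)$. The next lemma is proved by the method of S.\ J.\ Patterson \cite{pat76}.

\begin{lem}
\label{meas}
There is a Borel probability measure $\nu$ on $X$ such that
\begin{equation}
\label{quasi}
\int_X g(x\cdot u)\,w(x,u)\,d\nu(x)=\int_X g\,d\nu
\end{equation}
for every $u\in S$ and every Borel function $g\geq 0$.
\end{lem}

\begin{proof}
Let $|u|$ be the distance of $u\in S$ from the identity $e$, with respect to a left-invariant Riemannian metric. There are $C>0$ and $\tau<1$ such that $|A^k(u)|\leq C\tau^k|u|$. By Lemma \ref{par} (i), there is $M$ such that
\[
w(x,u)\leq M^k\,w\bigl(f^k(x),A^k(u)\bigr),\qquad\forall k\in\N.
\]
By taking the first $k$ for which $C\tau^k|u|\leq 1$, we see that $w(x,u)$ grows at most polynomially in $|u|$. The volume of balls in $S$ has polynomial growth as well. Hence, having fixed $o\in X$, for every $t>0$ we can define a probability measure $\nu_t$ by
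\[
\int_X g\,d\nu_t:=\frac{1}{Z_t}\int_S g(o\cdot v)\,w(o,v)\,e^{-t|v|}\,dv,
\]
where $Z_t$ is a normalizing constant. By the cocycle identity and the right-invariance of $dv$,
\[
\int_X g(x\cdot u)\,w(x,u)\,d\nu_t(x)=\frac{1}{Z_t}\int_S g(o\cdot v)\,w(o,v)\,e^{-t|vu^{-1}|}\,dv.
\]
Since $|vu^{-1}|$ differs from $|v|$ by at most $|u|$, this quantity lies between $e^{-t|u|}\int g\,d\nu_t$ and $e^{t|u|}\int g\,d\nu_t$. Any weak limit point $\nu$ of $\nu_t$ for $t\rightarrow 0$ satisfies (\ref{quasi}) for continuous functions, and hence for Borel functions.
\end{proof}

\paragraph{The representation.} Let $\nu$ be any probability measure which satisfies (\ref{quasi}), and let $H$ be the Hilbert space of $\nu$-square integrable sections of the dual bundle $(L^s)^*$. We see the value $s(x)$ of such a section as a linear functional on $\mathscr{A}_x\cong L^s_x$, so that
\[
|s(x)|=\frac{|s(x)[\alpha]|}{|\alpha(x)|},\qquad\forall\alpha\in\mathscr{A}_x\setminus\{0\}.
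\]
Since $\mathscr{A}_{x\cdot u}=\mathscr{A}_x$, we can define a representation of $S$ by
\[
\bigl(\pi(u)s\bigr)(x)[\alpha]:=s(x\cdot u)[\alpha],\qquad\forall\alpha\in\mathscr{A}_x.
\]
By (\ref{growth}),
\begin{equation}
\label{norm}
\bigl|(\pi(u)s)(x)\bigr|^2=w(x,u)\,|s(x\cdot u)|^2,
\end{equation}
so (\ref{quasi}) says that $\pi$ is unitary. It is strongly continuous, as one checks on the dense subspace of continuous sections.

\paragraph{Smoothing the orbit maps.} We wish to pull back forms by the maps (\ref{orbit}). Since these are not smooth, we approximate them in a way which is compatible with the action.

\begin{lem}
\label{smooth}
There are continuous maps $\varphi:X\rightarrow X$, arbitrarily close to the identity and with $\varphi(x)\in W^s_{\epsilon}(x)$, such that
\[
\varphi_x:S\rightarrow W^s(x),\qquad\varphi_x(u):=\varphi(x\cdot u),
\]
is a smooth proper map of degree one for every $x$, and all its derivatives are continuous in $(x,u)$.
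\end{lem}

\begin{proof}
Embed $X$ smoothly in a Euclidean space. Since the local stable manifolds form a compact family in the $C^{\infty}$ topology, there is $\delta>0$ such that every point $p$ with $|p-x|<\delta$ has a unique nearest point $r_x(p)$ on $W^s_{\epsilon}(x)$. The map $r_x$ is smooth, and its derivatives depend continuously on $x$. If $\delta$ is small with respect to $\epsilon$, then $r_y=r_x$ on their common domain for every $y\in W^s_{\epsilon}(x)$.

Let $\rho\geq 0$ be a smooth function on $S$ with integral one and with support in a small neighborhood of $e$. Set
\[
p(x):=\int_S(x\cdot v)\,\rho(v)\,dv,\qquad\varphi(x):=r_x\bigl(p(x)\bigr).
\]
For $u$ close to $e$ we have
\[
\varphi_x(u)=r_x\Bigl(\int_S(x\cdot v)\,\rho(u^{-1}v)\,dv\Bigr),
\]
which has the required regularity. The identity
\begin{equation}
\label{equiv}
\varphi_x(uv)=\varphi_{x\cdot u}(v)
\end{equation}
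extends it to the whole of $S$. The homotopy $y\mapsto r_y((1-t)y+tp(y))$ moves points by a bounded distance along their stable manifolds. Hence $\varphi_x$ is properly homotopic to the homeomorphism (\ref{orbit}), and it has degree one.
\end{proof}

We fix such a map $\varphi$ and we define $a\in\Lambda^d\fs^*\otimes H$ by
\begin{equation}
\label{cochain}
a(x)[\alpha]:=(\varphi_x^*\alpha)(e)\in\Lambda^d\fs^*\otimes\C,\qquad\forall\alpha\in\mathscr{A}_x.
\end{equation}

\begin{prop}
\label{square}
The element $a$ is a closed cochain, and $\langle a\wedge a\rangle\neq 0$.
\end{prop}

\begin{proof}
By (\ref{equiv}), for every $x\in X$ and $\alpha\in\mathscr{A}_x$ we have
\begin{equation}
\label{pull}
\sum_I\bigl(\pi(u)a_I\bigr)(x)[\alpha]\;\theta^I=(\varphi_x^*\alpha)(u).
\end{equation}
The form $\alpha$ depends continuously on $x$ and on $\alpha(x)\in L^s_x$. Being holomorphic, so do its derivatives along the leaf, by the Cauchy estimates. Together with Lemma \ref{smooth}, this shows that $u\mapsto\pi(u)a_I$ is smooth as a map into the space of continuous sections, and hence $a_I\in H^{\infty}$. Since $\alpha$ is closed, (\ref{pull}) implies that $\mathrm{d}a=0$.

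Let $\alpha\in\mathscr{A}_x$ be such that $|\alpha(x)|=1$. Then
\[
\omega_x:=i^{d^2}\alpha\wedge\overline{\alpha}
\]
is a positive volume form on $W^s(x)$, which depends only on $x$, and $\omega_x=w(x,v)\,\omega_{x\cdot v}$. Define a continuous function $J:X\rightarrow\R$ by $(\varphi_x^*\omega_x)(e)=J(x)\,du$. Then
\begin{equation}
\label{jac}
\varphi_x^*\omega_x=J(x\cdot v)\,w(x,v)\,dv,\qquad i^{d^2}\langle a\wedge a\rangle=\Bigl(\int_XJ\,d\nu\Bigr)\,du.
\end{equation}
The function $J$ may change sign, but we claim that its integral is positive.

Write $\varphi(x)=x\cdot\sigma(x)$, where $\sigma:X\rightarrow S$ is continuous. Let $\chi\geq 0$ be a continuous function on $S$ with compact support and integral one, and define $\chi_x:W^s(x)\rightarrow\R$ by $\chi_x(x\cdot u):=\chi(u)$. Since $\varphi_x(v)=x\cdot v\sigma(x\cdot v)$, we have
\[
\chi_x\bigl(\varphi_x(v)\bigr)=\chi\bigl(v\,\sigma(x\cdot v)\bigr).
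\]
Using in turn the right-invariance of $dv$, the identity (\ref{quasi}), and (\ref{jac}), we find
\[
\begin{split}
\int_XJ\,d\nu&=\int_S\int_XJ(x)\,\chi\bigl(v\,\sigma(x)\bigr)\,d\nu(x)\,dv\\
&=\int_S\int_XJ(x\cdot v)\,\chi\bigl(v\,\sigma(x\cdot v)\bigr)\,w(x,v)\,d\nu(x)\,dv\\
&=\int_X\Bigl(\int_S\varphi_x^*(\chi_x\omega_x)\Bigr)\,d\nu(x).
\end{split}
\]
Here all the integrands are continuous and compactly supported on $X\times S$. Since $\varphi_x$ is proper and has degree one,
\[
\int_S\varphi_x^*(\chi_x\omega_x)=\int_{W^s(x)}\chi_x\,\omega_x>0,\qquad\forall x\in X.
\]
This proves the claim and the proposition.
\end{proof}

\section{Proof of the main theorem}

We first construct the form $\alpha^s$. The second half of the following proof is the classical regularity argument of A.\ N.\ Liv\v{s}ic \cite{liv72}.

\begin{prop}
\label{exist}
There are a continuous nowhere vanishing section $\alpha^s$ of $L^s$ and a constant $\lambda_s$ such that $f^*\alpha^s=\lambda_s\alpha^s$.
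\end{prop}

\begin{proof}
By Proposition \ref{square} and Lemma \ref{aver}, the representation $\pi$ has an invariant unit vector $s$. By (\ref{norm}) and (\ref{quasi}), the probability measure $|s|^2\nu$ is $S$-invariant. Hence it coincides with $\mu$, by (\ref{ue}). In particular, $\mu$ is absolutely continuous with respect to $\nu$, and $s(x)\neq 0$ for $\mu$-almost every $x$. In the rest of the proof, null sets refer to $\mu$.

Let $\beta$ be the measurable section of $L^s$ which is dual to $s$. The invariance of $s$ means that for every $u\in S$
\begin{equation}
\label{sinv}
\beta(x\cdot u)=P^s_{x,x\cdot u}\,\beta(x)\qquad\mbox{for almost every }x.
\end{equation}
The section $f^*\beta$ has the same property, by Lemma \ref{par} (i) and because $f$ preserves $\mu$ and normalizes the action of $S$. Therefore, the ratio $f^*\beta/\beta$ is an $S$-invariant measurable function. By (\ref{ue}) the action of $S$ is ergodic, so
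\begin{equation}
\label{eigen}
f^*\beta=\lambda_s\,\beta\qquad\mbox{almost everywhere,}
\end{equation}
for some constant $\lambda_s\neq 0$. It remains to prove that $\beta$ agrees almost everywhere with a continuous nowhere vanishing section.

By Lusin's theorem, there is a compact set $K$ with $\mu(K)>1/2$ on which $\beta$ is continuous and does not vanish. Let $G$ be the set of points $x$ such that (\ref{eigen}) holds along the orbit of $x$ and the backward orbit of $x$ visits $K$ with frequency $\mu(K)$. By Birkhoff's theorem, $G$ has full measure. Let $x,y\in G$ lie on the same unstable manifold, and write $\beta(y)=\kappa\,P^u_{x,y}\beta(x)$. By (\ref{eigen}), the number $\kappa$ does not change if we replace $(x,y)$ by $(f^{-k}(x),f^{-k}(y))$. For infinitely many $k$ both these points belong to $K$, and their distance along the leaf tends to zero. Hence $\kappa=1$, that is
\begin{equation}
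\label{uinv}
\beta(y)=P^u_{x,y}\,\beta(x),\qquad\forall x\in G,\ \forall y\in G\cap W^u(x).
\end{equation}
Since $\mu$ is $N$-invariant, (\ref{sinv}), (\ref{uinv}) and Fubini's theorem imply that, for almost every $x$,
\[
\beta(x\cdot vu)=P^s_{x\cdot v,\,x\cdot vu}\,P^u_{x,\,x\cdot v}\,\beta(x)\qquad\mbox{for almost every }(v,u)\in U\times S.
\]
The map $(v,u)\mapsto x\cdot vu$ is a homeomorphism from a fixed neighborhood of $(e,e)$ onto a neighborhood of $x$ of uniform size, and it maps the class of the Haar measure to the class of $\mu$. The right-hand side above is continuous in $(v,u)$ and does not vanish. Since $\mu$ has full support, these neighborhoods cover $X$, and the continuous sections which we have found on them agree on the overlaps. They define $\alpha^s$.
\end{proof}

By Lemma \ref{par} (ii), the restriction of $\alpha^s$ to $W^s(x)$ belongs to $\mathscr{A}_x$, so it is holomorphic. We now identify the constant $\lambda_s$. We denote by $H^d(\fs;\C)$ the cohomology of the complex of left-invariant complex forms on $S$.

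\begin{prop}
\label{class}
There is a class $\eta\in H^d(\fs;\C)$ such that $A^*\eta=\lambda_s\eta$ and $\eta\wedge\overline{\eta}\neq 0$. In particular, $\lambda_s$ is a product of $d$ of the $2d$ eigenvalues of $A$ on $\fs$.
\end{prop}

\begin{proof}
We may normalize $\alpha^s$ so that $\nu:=|\alpha^s|^2\mu$ is a probability measure. By (\ref{growth}), it satisfies (\ref{quasi}). With this choice of $\nu$, the map $s\mapsto s[\alpha^s]$ identifies $\pi$ with the natural representation of $S$ on $L^2(X,\mu)$, whose invariant vectors are the constants. The cochain (\ref{cochain}) becomes $x\mapsto(\varphi_x^*\alpha^s)(e)$, and its projection onto the invariant vectors is the closed left-invariant form
\[
a^0(\varphi):=\int_X(\varphi_x^*\alpha^s)(e)\,d\mu(x).
\]
Let $\eta$ be its cohomology class. By Lemma \ref{aver} and Proposition \ref{square}, $\eta\wedge\overline{\eta}\neq 0$.

Set $\psi:=f^{-1}\circ\varphi\circ f$. Then $\psi_x=f^{-1}\circ\varphi_{f(x)}\circ A$, and hence
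\[
a^0(\psi)=\lambda_s^{-1}A^*a^0(\varphi).
\]
If $\varphi$ is close enough to the identity, then
\[
x\mapsto r_x\bigl((1-t)\varphi(x)+t\psi(x)\bigr),\qquad 0\leq t\leq 1,
\]
is a homotopy from $\varphi$ to $\psi$ which is smooth in $t$ and along the orbits of $S$, with derivatives which are continuous in $x$. The usual homotopy formula shows that the two cochains which are defined by $\varphi$ and $\psi$ differ by the differential of a cochain. By integrating with respect to $\mu$, we find that $a^0(\psi)-a^0(\varphi)$ is the differential of a left-invariant form. Thus $A^*\eta=\lambda_s\eta$. The last assertion holds because $H^d(\fs;\C)$ is a subquotient of $\Lambda^d\fs^*\otimes\C$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Statement (i) follows from Propositions \ref{exist} and \ref{class}, applied to $f$ and to $f^{-1}$.

By the splitting $TX=E^s\oplus E^u$, the product $\Omega=\alpha^s\wedge\alpha^u$ is a continuous nowhere vanishing section of $K_X$, and
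\[
f^*\Omega=\lambda_s\lambda_u\,\Omega.
\]
By Lemma \ref{par} (ii) and (iii), applied to $L=K_X$ and to both $f$ and $f^{-1}$, this section is holomorphic along every stable and every unstable manifold. In a holomorphic chart, $\Omega$ is represented by a continuous function $g$. By the Cauchy estimates, the derivatives of $g$ of every order along the leaves of either foliation are continuous. A theorem of J.-L.\ Journ\'e \cite{jou88} states that a function which is uniformly $C^{\infty}$ along two transverse continuous foliations with uniformly $C^{\infty}$ leaves is $C^{\infty}$. So $g$ is smooth. Its differential is complex linear on $E^s$ and on $E^u$, hence $g$ is holomorphic. This proves (ii).

The diffeomorphism $f$ multiplies the volume $\Omega\wedge\overline{\Omega}$ by $|\lambda_s\lambda_u|^2$. Therefore $|\lambda_s\lambda_u|=1$, and this volume is invariant. A smooth invariant probability measure of an Anosov diffeomorphism is the equilibrium state of the potential $-\log|\det_{\R}Df|_{E^u}|$, whose pressure is zero \cite{bow75}. By (i), this potential is cohomologous to the constant $-2\log|\lambda_u|$. Hence its equilibrium state is the measure of maximal entropy $\mu$, and the topological entropy is $2\log|\lambda_u|$. This proves (iii).
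\end{proof}

\begin{cor}
\label{infra}
Let $f$ be a holomorphic Anosov diffeomorphism of a complex manifold $X$ which is homeomorphic to an infra-nilmanifold. Then some positive power of $K_X$ is holomorphically trivial, the measure of maximal entropy of $f$ is a real analytic volume, and
\[
\bigl|\det\nolimits_{\C}Df^k(x)|_{E^u}\bigr|^2=\bigl|\det\nolimits_{\C}Df^k(x)|_{E^s}\bigr|^{-2}=e^{k\,h_{\mathrm{top}}(f)}\qquad\mbox{whenever }f^k(x)=x.
\]
\end{cor}

\begin{proof}
The maximal normal nilpotent subgroup of $\pi_1(X)$ is characteristic and has finite index. So $f$ lifts to the corresponding finite Galois cover, which is homeomorphic to a nilmanifold, and the Theorem applies to the lift. Since holomorphic functions on the cover are constant, the deck transformations multiply $\Omega$ by roots of unity. Hence a tensor power of $\Omega$ and the volume $\Omega\wedge\overline{\Omega}$ descend to $X$. Finite covers preserve topological and metric entropy, and every periodic point of $f$ is the image of a periodic point of the lift. The statements follow.
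\end{proof}

\section{Concluding remarks}
\label{conrem}

Proposition \ref{class} gives an algebraic obstruction which applies to all complex structures at once. If the hyperbolic automorphism $A$ is topologically conjugate to a holomorphic Anosov diffeomorphism, then the middle cohomology of its stable Lie algebra contains an eigenvector $\eta$ with $\eta\wedge\overline{\eta}\neq 0$, and the same holds for the unstable Lie algebra. For an affine example, $\eta$ is the class of the left-invariant $(d,0)$-form on $S$, which is closed by a result of S.\ Salamon \cite{sal01}.

In order to complete the proof of Ghys' conjecture on nilmanifolds it would be enough, by \cite{zha26a}, to show that $h$ is bi-Lipschitz. We have shown that $h$ preserves volume. Our argument does not reach the single multipliers, for the following reason. A holomorphic form $\alpha$ of degree $k<d$ on a leaf yields a positive density only after $\alpha\wedge\overline{\alpha}$ has been multiplied by a positive $(d-k,d-k)$-form, and Lemma \ref{aver} requires this form to be closed. Bounded closed forms which are uniformly positive need not exist, even for affine examples: on a non-abelian group $S$ a left-invariant positive $(1,1)$-form can be the differential of a left-invariant form. The degree $k=d$ is the only one in which positivity comes from the complex structure alone.

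\end{document}
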